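\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Hyp}{Hypothesis}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Div}{div}

\title{Distributional solutions of non-linear Fokker--Planck equations\\ with anisotropic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the Brezis/Crandall uniqueness theorem extends to diffusion matrices whose anisotropy depends on the solution. For uniformly parabolic equations it does. Every non-negative distributional solution is continuous, and the Cauchy problem is well posed in $L^1$ for every finite initial measure. This gives weak well-posedness, from any initial law, for McKean--Vlasov equations whose diffusion matrix depends pointwise on the density. Bounded solutions of anisotropic porous medium equations are also continuous and unique. For general degenerate diffusions the theorem fails in dimension $d\ge3$, even with smooth coefficients, smooth data and no drift. The positive results rest on a duality argument with Pucci's extremal operator, applied at every scale.
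\end{abstract}

\tableofcontents

\section{Introduction}
The basic model of non-linear diffusion is the filtration equation
\begin{equation}\label{eq:iso}
\partial_t u=\Delta\beta(u)\quad\text{on}\quad \cO:=(0,T)\times\R^d,
\end{equation}
with $\beta$ continuous and non-decreasing. Brezis/Crandall \cite{BC} proved that its Cauchy problem has at most one distributional solution in $L^1\cap L^\infty$. No energy estimate or entropy condition is required. Pierre \cite{Pi} treated measures as initial data, and Dahlberg/Kenig \cite{DK} showed that non-negative distributional solutions of the porous medium equation are continuous.

This article concerns the anisotropic equation
\begin{equation}\label{eq:main}
\partial_t u=D^2:A(t,x,u)-\Div B(t,x,u)\quad\text{on}\quad\cO,
\end{equation}
where $A$ is a symmetric matrix and $D^2:A=\sum_{i,j}\partial_i\partial_jA_{ij}$. The class of distributional solutions is forced on us by the McKean--Vlasov equation
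\begin{equation}\label{eq:MV}
dX_t=b\big(t,X_t,u(t,X_t)\big)\,dt+\sigma\big(t,X_t,u(t,X_t)\big)\,dW_t,\qquad \mathrm{Law}(X_t)=u(t,x)\,dx\ \text{ for a.e. }t.
\end{equation}
It\^o's formula shows that $u$ solves \eqref{eq:main} in distributions, with
\begin{equation}\label{eq:AB}
A(t,x,r)=\tfrac12\, r\,\sigma\sigma^T(t,x,r),\qquad B(t,x,r)=r\,b(t,x,r),
\end{equation}
but it gives no information on $\nabla u$.

Uniqueness for such equations is known in smaller classes. Jourdain/M\'el\'eard \cite{JM} work with smooth densities, and Chen/Perthame \cite{CP} with entropy and kinetic solutions. Barbu/R\"ockner \cite{BR20} constructed solutions of \eqref{eq:main} and \eqref{eq:MV} in two settings: when $\partial_rA$ is uniformly positive definite, and when the coefficients depend only on $r$ and $A'\ge0$. They proved uniqueness of distributional solutions for isotropic diffusions; see \cite{BR23}. The recent preprint of Barbu/Li/R\"ockner \cite{BLR} records that the question had remained open for general diffusion terms, and extends the isotropic theory to a class of such equations. (We have seen only part of \cite{BLR}, and do not compare its hypotheses with ours.) We know of no earlier regularity or uniqueness theorem for distributional solutions that allows the eigenvectors and eigenvalue ratios of $\partial_rA$ to vary freely with $r$, even when $A=A(r)$ is smooth and $B=0$.

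There are two obstacles. First, the proof in \cite{BC} tests the difference of two solutions against $(\eps-\Delta)^{-1}(u-v)$. For \eqref{eq:main}, this pairs $A(u)-A(v)$ with Riesz transforms of $u-v$, and the result has no sign. Second, $u-v$ does solve a linear Fokker--Planck equation, but its coefficients are only measurable. Uniqueness for such equations fails in general when $d\ge3$, by the example of Nadirashvili \cite{Na}.

All solutions in this article are non-negative, so the coefficients are defined for $r\ge0$. We write $a=\partial_rA$ and work under one of two hypotheses.

\begin{Hyp}\label{hyp:unif}[Uniform parabolicity]
The function $A$ and its first derivatives in $(x,r)$ are continuous, $B$ is Borel, and both vanish at $r=0$. There are constants $0<\lambda\le\Lambda$ such that
\begin{equation}\label{eq:bounds}
\lambda I\le a\le\Lambda I,\qquad|\nabla_xA(t,x,r)|\le\Lambda r,\qquad|B(t,x,r)-B(t,x,r')|\le\Lambda|r-r'|.
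\end{equation}
On each set $[0,T]\times\R^d\times[0,K]$, the matrix $a$ is uniformly continuous and is Lipschitz in $r$.
\end{Hyp}

\begin{Hyp}\label{hyp:deg}[Degeneracy at vacuum]
The coefficients depend only on $r$ and are locally Lipschitz on $[0,\infty)$. Moreover, $A\in C^2((0,\infty))$, and $a(r)$ is positive definite for every $r>0$.
\end{Hyp}

The ratio $\Lambda/\lambda$ is arbitrary. Hypothesis \ref{hyp:deg} covers the anisotropic porous medium equation $\partial_tu=\sum_i\partial_i^2(u^{m_i})$ for all $m_i\ge1$. Solutions are defined in Section \ref{sec:def}.

\begin{Thm}\label{thm:reg}
Let $u$ be a distributional solution of \eqref{eq:main} in an open subset of $\cO$.
\begin{enumerate}
\item Under Hypothesis \ref{hyp:unif}, $u$ has a continuous version, and $\nabla u\in L^2_{loc}$.
\item Under Hypothesis \ref{hyp:deg}, if $u$ is locally bounded, then it has a continuous version, and $\nabla u\in L^2_{loc}(\{u>0\})$.
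\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:uniq}
\begin{enumerate}
\item Assume Hypothesis \ref{hyp:unif}. For each finite measure $\nu\ge0$ there is exactly one distributional solution $u\in L^1(\cO)$ starting from $\nu$. Two such solutions satisfy
\begin{equation}\label{eq:contr}
\|u_1(t)-u_2(t)\|_{L^1(\R^d)}\le|\nu_1-\nu_2|(\R^d),\qquad 0<t<T.
\end{equation}
\item Assume Hypothesis \ref{hyp:deg}. For each non-negative $u_0\in L^\infty(\R^d)$ there is at most one bounded distributional solution starting from $u_0$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:MV}
Let $\sigma$ be continuous and $b$ bounded and Borel, and suppose that the coefficients \eqref{eq:AB} satisfy Hypothesis \ref{hyp:unif}. For every initial law, \eqref{eq:MV} has a weak solution, and this solution is unique in law.
\end{Cor}

In the degenerate setting $A'\ge0$, the answer is negative.

\begin{Thm}\label{thm:counter}
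Let $d\ge3$. There is a smooth, bounded, diagonal $A=A(r)$ with $A(0)=0$ and $A'\ge0$ that has the following property. For every $u_0\in C_c^\infty(\R^d)$ with $0\le u_0<1$ and $u_0\not\equiv0$, the equation $\partial_tu=D^2:A(u)$ has uncountably many bounded distributional solutions that start from $u_0$ and have compact support in $x$.
\end{Thm}

Thus anisotropic diffusions can need an entropy condition even without convection. Convex integration was recently applied to non-linear Fokker--Planck equations by L\"u \cite{Lu}, whose scheme constructs a velocity field along with the solutions. Our example has no drift. We do not settle the general degenerate case in dimension two, nor the case where $A'$ degenerates at several isolated values.

The method comes from Gess/Smith \cite{GS}. In their work on conservative noise, the expectation of an entropy satisfies a parabolic relation that is not closed, but the unknown flux is comparable to the entropy at large densities. They test this relation against a solution of Pucci's equation, which is a super-solution for all admissible diffusion coefficients at once. We apply the same idea to the distance from $u$ to its local infimum or supremum. The linear estimates obtained in this way, Lemmas \ref{lem:RH} and \ref{lem:doubling}, are versions of results of Krylov \cite{Kr}, Fabes/Stroock \cite{FS} and Escauriaza \cite{Es}. The new step combines them with Gehring's covering argument \cite{Ge} to linearize \eqref{eq:main} near an extreme value, with no energy inequality available. Theorem \ref{thm:counter} uses the Baire category form of convex integration, as in Kirchheim \cite{Ki} and De Lellis/Sz\'ekelyhidi \cite{DS}.

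\subsection{Notation}
For $z=(t,x)$ we set
\[
Q_R(z)=(t-R^2,t+R^2)\times B_R(x),\qquad P_R(z)=(t-2R^2,t-R^2)\times B_R(x),
\]
and omit $z$ when $z=0$. The $Q_R(z)$ are the balls of the metric $\max\{|t|^{1/2},|x|\}$. H\"older spaces and Lebesgue points refer to this metric. The mean of $f$ over $Q$ is $(f)_Q$, and $\|f\|_{p,Q}=(|f|^p)_Q^{1/p}$. We write
\[
f_*(z)=\lim_{R\to0}\operatorname*{ess\,inf}_{Q_R(z)}f,\qquad f^*=-(-f)_*.
\]
These functions are lower and upper semi-continuous respectively, and $f_*\le f\le f^*$ a.e. Pucci's operators $\cM^+(N)$ and $\cM^-(N)$ are the supremum and infimum of $M:N$ over $\lambda I\le M\le\Lambda I$. Finally, $\eta_\kappa$ is a standard mollifier on $\R^d$, and $\omega(x)=\exp(-\sqrt{1+|x|^2})$.

\subsection{Structure of the article}
Section \ref{sec:formal} explains the main estimate informally. Section \ref{sec:reg} proves Theorem \ref{thm:reg}. Section \ref{sec:uniq} deduces uniqueness and Corollary \ref{cor:MV}. Section \ref{sec:counter} contains the counterexample. The routine existence proof is in the appendix.

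\subsection{Distributional solutions}\label{sec:def}
\begin{Def}
A measurable $u\ge0$ is a distributional solution in an open set if $u$, $A(\cdot,u)$ and $B(\cdot,u)$ are locally integrable there and \eqref{eq:main} holds in distributions. A solution in $\cO$ starts from a Radon measure $\nu$ if these three functions are locally integrable in $[0,T)\times\R^d$ and, for all $\varphi\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{eq:weak}
\iint_{\cO}\big[u\,\partial_t\varphi+A(\cdot,u):D^2\varphi+B(\cdot,u)\cdot\nabla\varphi\big]\,dx\,dt+\int\varphi(0,x)\,d\nu=0.
\end{equation}
\end{Def}

\subsection{The formal a priori estimate}\label{sec:formal}
This section is only motivation. Suppose that $\partial_tu=D^2:A(u)$ in $Q_1$, that $u\ge m$, and that $\delta=(u-m)_{Q_1}$ is small. Put $w=(u-m)/\delta$.

Wherever $w$ is of moderate size, its equation is a small perturbation of $\partial_tw=a(m):D^2w$. The difficulty is the small set where $w$ is large. To iterate an oscillation estimate, we need the contribution of this set to be small \emph{relative to the oscillation of $w$}, which may itself be tiny.

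We therefore forget the non-linearity and keep only the non-closed relation
\[
\partial_tw=D^2:F,\qquad\lambda wI\le F\le\Lambda wI.
\]
Since $w\ge0$, duality with Pucci's equation bounds an $L^q$ average of $w$ by its $L^1$ average, on every cylinder. So $w$ cannot be very large on some set without being moderately large on a much bigger set, and the oscillation detects the bigger set. Quantitatively,
\[
\|w1_{\{w>L\}}\|_{p,Q_{1/2}}\le CL^{-\gamma}\|w-(w)_{Q_1}\|_{p,Q_1}.
\]
This gives H\"older continuity. The strong maximum principle for the limiting heat equation then shows that $\delta$ is automatically small near any point where $u_*=m$.

\section{Regularity of distributional solutions}\label{sec:reg}
In Sections \ref{sec:apriori} and \ref{sec:flat}, constants depend only on $d,\lambda,\Lambda$ unless a subscript indicates a further dependence. We fix
\[
q=\frac{d+3}{d+2},\qquad p=\frac{1+q}2,\qquad\gamma=\frac qp-1>0.
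\]

\subsection{A priori estimates}\label{sec:apriori}
\begin{Def}
A non-negative $w\in L^1(Q)$ belongs to $\cS(Q)$ if there are a symmetric matrix field $F$ and a vector field $G$ such that
\begin{equation}\label{eq:nonclosed}
\partial_tw=D^2:F-\Div G\ \text{ in }Q,\qquad\lambda wI\le F\le\Lambda wI,\qquad|G|\le\Lambda w.
\end{equation}
\end{Def}
The rescaling $w(t_1+R^2t,x_1+Rx)$ with $R\le1$ preserves this class, and multiplies $G$ by $R$.

\begin{Lem}\label{lem:RH}
If $R\le1$ and $w\in\cS(Q_{2R}(z))$, then $\|w\|_{q,Q_R(z)}\le C(w)_{Q_{2R}(z)}$.
\end{Lem}
\begin{proof}
We may take $z=0$ and $R=1$. Let $0\le f\in C_c(Q_1)$. By the $L^p$ theory of fully non-linear parabolic equations (\cite[Theorems 7.3 and 8.4]{CKS} and the maximum principle), there is a function $\varphi\in W^{1,2}_{d+3,loc}(Q_2)$ with
\[
\partial_t\varphi+\cM^+(D^2\varphi)=-f\ \text{ a.e.},\qquad\sup_{Q_{7/4}}\big(|\varphi|+|\nabla\varphi|\big)\le C\|f\|_{L^{d+3}}.
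\]
Since $\cM^+$ is convex, space-time mollifications satisfy $\partial_t\varphi_\kappa+\cM^+(D^2\varphi_\kappa)\le-f_\kappa$ in $Q_{3/2}$. Hence $w\,\partial_t\varphi_\kappa+F:D^2\varphi_\kappa\le-wf_\kappa$ there. Let $0\le\chi\in C_c^\infty(Q_{3/2})$ equal one on $Q_1$. Testing \eqref{eq:nonclosed} with $\chi\varphi_\kappa$ gives
\[
\iint\chi wf_\kappa\le C\|f\|_{L^{d+3}}\|w\|_{L^1(Q_2)}.
\]
Let $\kappa\to0$. The claim follows because $q$ is the exponent dual to $d+3$.
\end{proof}

\begin{Lem}\label{lem:tail}
Let $w\in\cS(Q_1)$ and $\bar w=(w)_{Q_1}\le K$, with $K>0$. If $L\ge\ell:=2\cdot20^{d+2}K$, then
\[
\|w1_{\{w>L\}}\|_{p,Q_{1/2}}\le C(K/L)^\gamma\|w-\bar w\|_{p,Q_1}.
\]
\end{Lem}
\begin{proof}
Let $z\in Q_{1/2}$ be a Lebesgue point with $w(z)>\ell$. For $\frac1{20}\le R\le\frac12$ we have $(w)_{Q_R(z)}<\ell$. So there is a largest $R_z<\frac1{20}$ with $(w)_{Q_{R_z}(z)}=\ell$, and then $(w)_{Q_{10R_z}(z)}\le\ell$. By Lemma \ref{lem:RH},
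\[
\iint_{Q_{5R_z}(z)}w^q\le C\ell^q|Q_{R_z}|\le2C\ell^{q-1}\iint_{Q_{R_z}(z)\cap\{w>\ell/2\}}w.
\]
On $\{w>\ell/2\}$ we have $\bar w\le w/2$, and therefore $w\le C\ell^{1-p}|w-\bar w|^p$. Vitali's lemma provides disjoint cylinders $Q_{R_z}(z)$ whose five-fold enlargements cover almost all of $Q_{1/2}\cap\{w>\ell\}$. Summing over them, we get
\[
\iint_{Q_{1/2}\cap\{w>\ell\}}w^q\le C\ell^{q-p}\iint_{Q_1}|w-\bar w|^p.
\]
Finally, $w^p\le L^{p-q}w^q$ on $\{w>L\}$.
\end{proof}

The next lemma controls the mass near a point by the mass in its recent past.

\begin{Lem}\label{lem:doubling}
If $w\in\cS(Q_1)$ and $R\le1$, then $(w)_{Q_R}\le C(w)_{P_{R/8}}+CR\,(w)_{Q_1}$.
\end{Lem}
\begin{proof}
For all $s<t$ outside a fixed null set, and all $\varphi\in C^{1,2}$ with compact support in $x$,
\begin{equation}\label{eq:slice}
\int w\varphi\,dx\,\Big|_s^t=\int_s^t\!\!\int\big[w\,\partial_t\varphi+F:D^2\varphi+G\cdot\nabla\varphi\big].
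\end{equation}
In the first two steps we work at unit scale, with $w\in\cS(Q_{K+1})$.

\medskip\noindent\textit{Step 1: A sub-solution.}
Let $K\ge2$, $\zeta=(1-|x|^2)_+$ and $\psi=\zeta^3$. Then $\nabla\psi=-6\zeta^2x$ and $D^2\psi=24\zeta\,x\otimes x-6\zeta^2I$. For $N=N(K)$ large,
\[
N\psi+\cM^-(D^2\psi)-(K+\Lambda)|\nabla\psi|\ge\zeta\,(N\zeta^2-C_K\zeta+24\lambda)\ge0.
\]
Given $s\in(-8,-3)$, $t\in(-2,-1)$ and $y\in B_K$, let $\xi$ be the affine path with $\xi(s)=y$ and $\xi(t)=0$. Its speed is at most $K$. Taking $\varphi(\tau,x)=e^{N\tau}\psi(x-\xi(\tau))$ in \eqref{eq:slice} gives
\[
\int w(s)\psi(\cdot-y)\le C_K\int w(t)\psi.
\]
Cover $B_K$ by finitely many balls $B_{1/2}(y)$, and integrate in $s$ and $t$. This yields
\begin{equation}\label{eq:past}
\iint_{(-8,-3)\times B_K}w\le C_K(w)_{P_1}.
\end{equation}

\medskip\noindent\textit{Step 2: A super-solution.}
Let $K\ge4$. Let $\chi_K$ be a cutoff between $B_{K-1}$ and $B_K$, with derivatives bounded independently of $K$. For $N'=N'(d,\Lambda)$ large, the function $\varphi=e^{-N't}\omega\chi_K$ satisfies
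\[
\partial_t\varphi+\cM^+(D^2\varphi)+\Lambda|\nabla\varphi|\le Ce^{-K}1_{B_K}\quad\text{for }-8<t<1.
\]
Use \eqref{eq:slice} with $s\in(-8,-3)$ and $t\in(-1,1)$, and integrate in both. Together with \eqref{eq:past}, this gives
\begin{equation}\label{eq:future}
(w)_{Q_1}\le C_K(w)_{P_1}+\kappa\,(w)_{Q_K},\qquad\kappa=CK^{d+2}e^{-K}.
\end{equation}

\medskip\noindent\textit{Step 3: Iteration.}
We return to $w\in\cS(Q_1)$. Rescaling \eqref{eq:past} with $K=2$ gives $(w)_{P_{2R}}\le C_0(w)_{P_R}$ for $R\le\frac13$. Fix $K=2^k\ge4$ so large that $\kappa\max\{C_0^k,K\}\le\frac12$. Let $J\ge0$ be the least integer with $(K+1)K^JR>1$. Then $K^JR\le1$. Applying \eqref{eq:future} at the scales $K^jR$ with $j<J$, we find
\[
(w)_{Q_R}\le C_K\sum_{j<J}\kappa^jC_0^{kj+3}(w)_{P_{R/8}}+\kappa^J(w)_{Q_{K^JR}}.
\]
The sum is bounded. Also $\kappa^J\le K^{-J}\le(K+1)R$ and $(w)_{Q_{K^JR}}\le(K+1)^{d+2}(w)_{Q_1}$. The lemma follows.
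\end{proof}

\subsection{Almost linear equations}\label{sec:flat}
\begin{Def}\label{def:flat}
Let $0<\eps<1$. We call $w\in\cS(Q_1)$ $\eps$-flat if \eqref{eq:nonclosed} holds with $|G|\le\eps w$ and
\[
F=a_0w+E(t,x,w)\quad\text{a.e. on }\{w\le1/\eps\}.
\]
Here $a_0$ is a constant matrix with $\lambda I\le a_0\le\Lambda I$, and $E$ is a Borel function on $Q_1\times[0,1/\eps]$ with
\[
|E(t,x,y)|\le\eps(2+y),\qquad|E(t,x,y)-E(t,x',y')|\le\eps\big(|x-x'|+|y-y'|\big).
\]
\end{Def}
Flatness is preserved when a cylinder $Q_R(z)\subset Q_1$ is rescaled to $Q_1$.

\begin{Lem}\label{lem:holder}
There is an $\eps_1>0$ with the following property. If $w$ is $\eps$-flat with $\eps\le\eps_1$, and $(w)_{Q_1}\le1$, then $\|w\|_{C^{3/4}(Q_{1/2})}\le C$.
\end{Lem}
\begin{proof}
Fix $z_1=(t_1,x_1)\in Q_{1/2}$. For $\theta\le\frac14$ to be chosen, put
\[
R_j=\theta^j/4,\qquad w_j=(w)_{Q_{R_j}(z_1)},\qquad e_j=\|w-w_j\|_{p,Q_{R_j}(z_1)}.
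\]
By Lemma \ref{lem:RH}, we have $w_0,e_0\le C_1$ for some $C_1\ge1$.

\medskip\noindent\textit{Step 1: One scale.}
Suppose that $w_j\le K$, where $K\ge1$ and $2\cdot20^{d+2}K\le1/\eps$. Put $v=w-w_j$ and $H=F-a_0w-E(t,x_1,w_j)$. The last term of $H$ depends only on time, so
\[
\partial_tv-a_0:D^2v=D^2:H-\Div G.
\]
Rescale $Q_{R_j}(z_1)$ to $Q_1$, keeping the same letters. Flatness gives
\[
|H|\le\eps|v|+\eps R_j+Cw1_{\{w>1/\eps\}},\qquad|G|\le\eps R_j(|v|+K).
\]
By Lemma \ref{lem:tail},
\[
\|H\|_{p,Q_{1/2}}+\|G\|_{p,Q_{1/2}}\le C\mathcal E_j,\qquad\mathcal E_j:=\big(\eps+(\eps K)^\gamma\big)e_j+\eps KR_j.
\]
Let $v_1$ be the convolution of $D^2:(H1_{Q_{1/2}})-\Div(G1_{Q_{1/2}})$ with the fundamental solution of $\partial_t-a_0:D^2$. The parabolic Calder\'on--Zygmund inequality gives $\|v_1\|_{p,Q_1}\le C\mathcal E_j$. The function $v-v_1$ solves the homogeneous equation in $Q_{1/2}$. It is therefore smooth there, and its oscillation on $Q_\theta$ is at most $C\theta\|v-v_1\|_{p,Q_{1/2}}$. Hence
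\begin{equation}\label{eq:step}
e_{j+1}\le C_2\theta e_j+C_\theta\mathcal E_j,
\end{equation}
with $C_2$ and $C_\theta$ independent of $K$ and $\eps$.

\medskip\noindent\textit{Step 2: Choice of constants.}
First fix $\theta$ with $C_2\theta\le\frac12\theta^{3/4}$. Then set
\[
K=C_1+C_1\theta^{-d-2}(1-\theta^{3/4})^{-1}.
\]
Finally, choose $\eps_1$ so that $2\cdot20^{d+2}K\le1/\eps_1$ and $C_\theta\big(\eps_1+(\eps_1K)^\gamma+\eps_1K\big)\le\frac12\theta^{3/4}$. We have $|w_{j+1}-w_j|\le\theta^{-d-2}e_j$. So \eqref{eq:step} shows by induction that $e_j\le C_1\theta^{3j/4}$ and $w_j\le K$ for all $j$. Since $z_1$ was arbitrary, Campanato's characterization of H\"older spaces completes the proof.
\end{proof}

We now replace the assumption on the mean by an assumption at a single point.

\begin{Prop}\label{prop:point}
There is an $\eps_0>0$ with the following property. If $w$ is $\eps_0$-flat and $w_*(0)<\eps_0$, then $w$ is of class $C^{3/4}$ near the origin.
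\end{Prop}
\begin{proof}
By Lemma \ref{lem:doubling}, for $z\in Q_{1/2}$ and $R\le\frac12$,
\begin{equation}\label{eq:doub}
(w)_{Q_R(z)}\le C_3(w)_{P_{R/8}(z)}+C_3R\,(w)_{Q_1}.
\end{equation}

\medskip\noindent\textit{Step 1: Strong maximum principle.}
We claim that there is an $\eps_0\le\eps_1$ such that every $\eps_0$-flat $v$ with $(v)_{Q_1}\le1$ and $v(0)\le\eps_0$ satisfies
\[
(v)_{P_{1/8}}\le1/(3C_3).
\]
Here $v(0)$ is the value of the continuous version given by Lemma \ref{lem:holder}. If the claim fails, there are counterexamples $v_n$ with parameters $\eps_n\to0$. Along a subsequence their matrices converge to some $a_0$, and by Lemma \ref{lem:holder} the $v_n$ converge uniformly on $Q_{1/2}$. The limit is non-negative, solves $\partial_tv=a_0:D^2v$, and vanishes at the origin. It therefore vanishes on $Q_{1/2}\cap\{t<0\}$. This set contains $P_{1/8}$, which is a contradiction.

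\medskip\noindent\textit{Step 2: Continuity in the radius.}
Choose $R_*\le\frac12$ with $C_3R_*(w)_{Q_1}\le\frac13$. Since $w_*(0)<\eps_0$, there is a Lebesgue point $z\in Q_{R_*/4}$ with $w(z)<\eps_0$. The continuous function $R\mapsto(w)_{Q_R(z)}$ is less than one for small $R$. If it equalled one at some $R\le R_*$, then Step 1 on $Q_R(z)$ and \eqref{eq:doub} would give $1\le\frac23$. Hence $(w)_{Q_{R_*}(z)}<1$. By Lemma \ref{lem:holder}, $w\in C^{3/4}(Q_{R_*/2}(z))$, and this cylinder contains the origin.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
We use the following chain rule, which is proved by mollifying in $(t,x)$. If $h$ is continuous, $\nabla h,J\in L^2_{loc}$ and $S\in C^2$, then
\begin{equation}\label{eq:chain}
\partial_th=\Div J\quad\Longrightarrow\quad\partial_tS(h)=\Div(S'(h)J)-S''(h)\nabla h\cdot J.
\end{equation}
If $S'\ge0$, the same holds with $\le$ in place of both equalities.

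\medskip\noindent\textit{Step 1: Flatness near an extreme value.}
Fix a point $z_0=(t_0,x_0)$.
\begin{itemize}
\item Under Hypothesis \ref{hyp:unif}, suppose that $m:=u_*(z_0)<\infty$, and put $\varsigma=1$.
\item Under Hypothesis \ref{hyp:deg}, suppose that $m:=u^*(z_0)>0$, and put $\varsigma=-1$.
\end{itemize}
We claim that $u$ is of class $C^{3/4}$ near $z_0$.

There are constants $0<\lambda_1\le1\le\Lambda_1$ such that, a.e. near $z_0$,
\begin{equation}\label{eq:secant}
A(z,u(z))-A(z,m)=M(z)\,(u(z)-m),\qquad\lambda_1I\le M\le\Lambda_1I,
\end{equation}
and such that $a_0:=a(z_0,m)$ satisfies the same bounds. Under Hypothesis \ref{hyp:unif} this is immediate. Under Hypothesis \ref{hyp:deg} it holds because $u$ is locally bounded and $(A(r)-A(m))/(r-m)$ extends to a continuous, positive definite function of $r\in[0,\infty)$.

Let $\eps$ be the number $\eps_0$ of Proposition \ref{prop:point} for the constants $\lambda_1/2$ and $2\Lambda_1$. Given $\delta,R>0$ and $(t,x)\in Q_1$, write $z'=(t',x')=(t_0+R^2t,x_0+Rx)$. Define
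\begin{align*}
w&=\frac\varsigma\delta\,(u(z')-m)+\frac\eps2,\qquad G=\frac{\varsigma R}\delta\,B(z',u(z')),\\
F&=\frac\varsigma\delta\big[A(z',u(z'))-A(t',x_0,m)\big]+\frac\eps2a_0.
\end{align*}
Then $\partial_tw=D^2:F-\Div G$ and $w_*(0)=\eps/2$.

Fix $\delta$ and let $R\to0$. Uniformly in $Q_1$, up to a null set,
\[
w\ge\frac\eps2-o(1),\qquad F=M\Big(w-\frac\eps2\Big)+\frac\eps2a_0+o(1),\qquad|G|\le o(1)(1+w).
\]
For small $R$ it follows that $w\ge\eps/4$, that $\frac12\lambda_1wI\le F\le2\Lambda_1wI$, and that $|G|\le\eps w$.

On $\{w\le1/\eps\}$ we have $F=a_0w+E(t,x,w)$, where
\[
E(t,x,y)=\frac\varsigma\delta\Big[A\Big(z',m+\varsigma\delta\big(y-\tfrac\eps2\big)\Big)-A(t',x_0,m)\Big]-a_0\big(y-\tfrac\eps2\big).
\]
(If $m=0$, use this formula for $y\ge\eps/2$, and extend it as a constant in $y$.) Choose first $\delta$ and then $R$ small. Continuity of $a$ at $(z_0,m)$ gives $|\partial_yE|\le\eps$ for $0\le y\le1/\eps$. Also $|\nabla_xE|\le CR/\delta\le\eps$, and $E(t,0,\eps/2)=0$. Thus $w$ is $\eps$-flat, and Proposition \ref{prop:point} proves the claim.

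\medskip\noindent\textit{Step 2: The continuous version.}
Under Hypothesis \ref{hyp:unif}, put $\cG=\{u_*<\infty\}$ and replace $u$ by $u_*$. Under Hypothesis \ref{hyp:deg}, put $\cG=\{u^*>0\}$ and replace $u$ by $u^*$. By Step 1, this changes $u$ only on a null set, $\cG$ is open, and $u\in C^{3/4}_{loc}(\cG)$. Outside $\cG$, semi-continuity at the extreme value $\infty$ or $0$ implies continuity. So $u$ is continuous with values in $[0,\infty]$.

\medskip\noindent\textit{Step 3: Finite energy.}
We use a commutator estimate in the manner of Constantin/E/Titi \cite{CET}. Locally in $\cG$, with $t$ suppressed,
\[
\big|A(x-h,u(x-h))-A(x,u(x))-a(x,u(x))\big(u(x-h)-u(x)\big)\big|\le C(|h|+|h|^{3/2}).
\]
Integrating the expression on the left against $\nabla\eta_\kappa(h)$ shows that $u_\kappa=u*\eta_\kappa$ satisfies
\[
\partial_tu_\kappa=\Div\big(a(\cdot,u)\nabla u_\kappa+J_\kappa\big),
\]
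with $J_\kappa$ locally bounded uniformly in $\kappa$. Test with $\chi^2u_\kappa$, where $\chi\in C_c^\infty(\cG)$, and let $\kappa\to0$. We obtain $\nabla u\in L^2_{loc}(\cG)$. Consequently,
\begin{equation}\label{eq:div}
\partial_tu=\Div\big(a(\cdot,u)\nabla u+c(\cdot,u)\big)\ \text{ in }\cG,\qquad c:=\Div_xA-B.
\end{equation}
This proves Part 2.

\medskip\noindent\textit{Step 4: Local boundedness.}
Assume Hypothesis \ref{hyp:unif}. It remains to show that $u$ is finite everywhere. Let $S\in C^2([0,\infty))$ be convex, with $S(0)=S'(0)=0$ and $S''$ compactly supported. Put
\[
H_S(z,r)=\int_0^rS''(y)A(z,y)\,dy,\qquad A_S=S'A-H_S,\qquad B_S=S'B-\Div_xH_S.
\]
By \eqref{eq:chain} and \eqref{eq:div}, in $\cG$ we have
\begin{equation}\label{eq:renorm}
\partial_tS(u)=D^2:A_S(\cdot,u)-\Div B_S(\cdot,u)-S''(u)\nabla u\cdot(a\nabla u+c).
\end{equation}
Near a point where $u=\infty$, the function $u$ lies above the support of $S''$. There the last term is understood as zero, and the two terms involving $H_S$ cancel. So \eqref{eq:renorm} is a constant multiple of \eqref{eq:main}. Hence \eqref{eq:renorm} holds in the whole domain.

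By \eqref{eq:bounds},
\[
|A_S|+|B_S|\le CrS'(r),\qquad\nabla u\cdot(a\nabla u+c)\ge\tfrac\lambda2|\nabla u|^2-Cu^2.
\]
Suppose that $u\in L^s_{loc}$ for some $s\ge q$, and let $S''$ increase to $s(s-1)r^{s-2}$. Each function $\int_0^u\sqrt{S''}$ is constant near $\{u=\infty\}$, so its gradient is in $L^2_{loc}$ on the whole domain. Passing to the limit in \eqref{eq:renorm}, we get for every cutoff $\chi\ge0$
\[
\sup_t\int\chi u^s\,dx+\iint\chi|\nabla u^{s/2}|^2\le Cs^2\iint u^s\big(\chi+|\partial_t\chi|+|\nabla\chi|+|D^2\chi|\big).
\]
This is the inequality required for Moser's iteration \cite{Mo}, in which the parabolic Sobolev inequality raises $s$ to $s(1+2/d)$ at each step. The iteration can start at $s=q$, because $u$ itself satisfies \eqref{eq:nonclosed} and Lemma \ref{lem:RH} applies. We conclude that
\begin{equation}\label{eq:sup}
\sup_{Q_R(z)}u\le C\|u\|_{q,Q_{2R}(z)}\le C(u)_{Q_{4R}(z)}
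\end{equation}
whenever $R\le\frac12$ and $Q_{4R}(z)$ is compactly contained in the domain. Thus $\cG$ is the whole domain, and Part 1 follows. \qed

\section{Uniqueness of distributional solutions}\label{sec:uniq}
From now on we use the continuous versions given by Theorem \ref{thm:reg}.

\subsection{The uniformly parabolic case}
\begin{proof}[Proof of Theorem \ref{thm:uniq}, Part 1]
Existence is proved in the appendix, so it suffices to prove \eqref{eq:contr}. Put $w=u_1-u_2$.

\medskip\noindent\textit{Step 1: The linear equation.}
The functions $A(\cdot,u_i)$ and $B(\cdot,u_i)$ are integrable. A cutoff argument in \eqref{eq:weak} therefore shows that mass is conserved, and that
\begin{equation}\label{eq:trace}
\Big|\int w(s)\psi\,dx-\int\psi\,d(\nu_1-\nu_2)\Big|\le Cs\|\psi\|_{C_b^2},\qquad\psi\in C^2_b(\R^d).
\end{equation}
Let $0<s<t<T$. By \eqref{eq:sup}, $u_i\to0$ as $|x|\to\infty$, uniformly on $[s,t]$. So $u_i$ is bounded and uniformly continuous on $[s,t]\times\R^d$. Moreover,
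\[
\partial_tw=D^2:(\mathfrak aw)-\Div(\mathfrak bw),\qquad\mathfrak a=\int_0^1a(\cdot,u_2+\theta w)\,d\theta,\qquad|\mathfrak b|\le\Lambda.
\]
Here $\lambda I\le\mathfrak a\le\Lambda I$, and $\mathfrak a$ is uniformly continuous on $[s,t]\times\R^d$.

\medskip\noindent\textit{Step 2: Duality.}
Let $\psi\in C_c^\infty(\R^d)$ with $|\psi|\le1$. The $L^p$ theory for uniformly continuous coefficients \cite[Chapter IV]{LSU} provides $\varphi\in W^{1,2}_{d+3}((s,t)\times\R^d)$ with
\[
\partial_t\varphi+\mathfrak a:D^2\varphi+\mathfrak b\cdot\nabla\varphi=0,\qquad\varphi(t)=\psi.
\]
The maximum principle gives $|\varphi|\le1$. The interior H\"older estimate of Krylov/Safonov \cite{KS} does not involve the modulus of continuity of $\mathfrak a$. It gives $\|\varphi(s)\|_{C^\alpha(\R^d)}\le C_t$ for $s\le t/2$, with $\alpha>0$ and $C_t$ independent of $s$.

On $[s,t]$ the function $w$ is bounded in $L^1\cap L^\infty$, so $\varphi$ is an admissible test function. Apply \eqref{eq:trace} to $\varphi(s)*\eta_\kappa$, with $\kappa\le1$. We obtain
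\[
\int w(t)\psi=\int w(s)\varphi(s)\le|\nu_1-\nu_2|(\R^d)+C\big(\kappa^\alpha+s\kappa^{-2}\big).
\]
Let $s\to0$, then $\kappa\to0$, and take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MV}]
Let $u$ be the solution starting from the initial law. The superposition principle \cite[Theorem 2.6]{Fi} states that a probability solution of a Fokker--Planck equation with bounded Borel coefficients is the family of marginals of a solution to the martingale problem. This gives existence.

Conversely, the density of any weak solution equals $u$ a.e., by Theorem \ref{thm:uniq}. So all weak solutions solve the same linear martingale problem. On $[s,t]\times\R^d$ with $0<s<t<T$, its drift is bounded, and its diffusion matrix is bounded, continuous and uniformly elliptic. Such a problem is well posed \cite[Theorem 7.2.1]{SV}. The law at time $s$ is $u(s)\,dx$, so the law on $[s,t]$ is determined. Continuity of paths determines the law on $[0,T]$.
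\end{proof}

\subsection{The porous medium case}
\begin{proof}[Proof of Theorem \ref{thm:uniq}, Part 2]
Let $u$ and $v$ be bounded solutions starting from $u_0$, and put $h=\max\{u,v\}$. Then $h$ is continuous and $\nabla h\in L^2_{loc}(\{h>0\})$.

\medskip\noindent\textit{Step 1: Kato's inequality away from vacuum.}
We claim that
\begin{equation}\label{eq:sub}
\partial_th\le D^2:A(h)-\Div B(h)
\end{equation}
in $\{h>0\}$. Near a point where $u\ne v$, this holds with equality. Near a point where $u=v>0$, the difference $w=u-v$ satisfies
\[
\partial_tw=\Div(a(u)\nabla w+J),\qquad|J|\le C|w|(1+|\nabla v|).
\]
Apply \eqref{eq:chain} with approximations $S_\kappa$ of the positive part that satisfy $0\le S_\kappa''\le2\kappa^{-1}1_{[0,\kappa]}$. By Young's inequality,
\[
-S_\kappa''(w)\nabla w\cdot(a(u)\nabla w+J)\le C\kappa(1+|\nabla v|^2).
\]
Let $\kappa\to0$ and add the equation for $v$. This gives \eqref{eq:sub}.

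\medskip\noindent\textit{Step 2: Removal of the vacuum.}
Let $S\in C^2([0,\infty))$ be convex and vanish near zero. By \eqref{eq:chain},
\begin{equation}\label{eq:entropy}
\partial_tS(h)+S''(h)\,a(h)\nabla h\cdot\nabla h\le D^2:\int_0^hS'a\,dr-\Div\int_0^hS'B'\,dr
\end{equation}
in $\{h>0\}$. Since $h$ is continuous, every term vanishes near $\{h=0\}$. So \eqref{eq:entropy} holds in $\cO$. Letting $S'$ increase to $1_{(0,\infty)}$ gives \eqref{eq:sub} in $\cO$.

Now subtract the equation for $v$, and test with $\omega$. Since $A$ and $B$ are Lipschitz on the range of the solutions, Gronwall's inequality and symmetry yield
\begin{equation}\label{eq:gron}
\int|u-v|(t)\,\omega\le C\int|u-v|(s)\,\omega,\qquad0<s<t<T.
\end{equation}

\medskip\noindent\textit{Step 3: The initial time.}
Fix $k>0$. Inequality \eqref{eq:entropy} also holds with $u$ or $v$ in place of $h$. Choose $S''\ge1$ on $[k,\infty)$, and test with $\omega$. This shows that
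\[
D(t)=\int\big(|\nabla(u-k)_+|^2+|\nabla(v-k)_+|^2\big)\,\omega\,dx
\]
is integrable on $(0,T)$. So there are times $t_n\to0$ with $t_nD(t_n)\to0$.

Fix $K\ge1$ and put $\kappa_n=K\sqrt{t_n}$. At time $t_n$,
\[
\int\big(|u-u*\eta_{\kappa_n}|+|v-v*\eta_{\kappa_n}|\big)\,\omega\le Ck+C\kappa_nD(t_n)^{1/2}=Ck+o(1).
\]
Since the initial data agree, \eqref{eq:weak} gives
\[
|(u-v)(t_n)*\eta_{\kappa_n}|\le Ct_n(\kappa_n^{-2}+\kappa_n^{-1})=CK^{-2}+o(1)
\]
uniformly in $x$. Hence $\liminf_{s\to0}\int|u-v|(s)\,\omega\le C(k+K^{-2})$. As $k$ and $K$ are arbitrary, \eqref{eq:gron} shows that $u=v$.
\end{proof}

\section{Non-uniqueness for degenerate diffusions}\label{sec:counter}
Let $\beta\in C^\infty(\R)$ be non-decreasing, with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. We prove Theorem \ref{thm:counter} for
\[
A=\operatorname{diag}(A_1,A_2,A_3,0,\dots,0),\qquad A_i(r)=\beta(r-2i+1).
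\]
For a pair $Y=(\rho,F)$ with values in $\R\times\R^3$, consider the linear equation
\begin{equation}\label{eq:lin}
\partial_tu=\sum_{i=1}^3\partial_i^2F_i,\qquad u:=\rho+2(F_1+F_2+F_3).
\end{equation}
Put $V_0=(0,0,0)$, $V_1=(1,0,0)$, $V_2=(1,1,0)$ and $V_3=(1,1,1)$. If $0\le\rho\le1$ and $F=V_k$, then $u\in[2k,2k+1]$, and so $F_i=A_i(u)$. It therefore suffices to solve \eqref{eq:lin} with values in $[0,1]\times\{V_0,\dots,V_3\}$.

We relax this constraint to the open set $\cU=(0,1)\times U$, where
\[
U=\Big\{F:\ 0<F_2<1,\quad F_1<1,\quad F_3>0,\quad\frac{1-F_1}{1-F_2}+\frac{F_3}{F_2}<1\Big\}.
\]
The set $U$ lies in the simplex $\Sigma=\{1\ge F_1\ge F_2\ge F_3\ge0\}$. The concave function $g(F)=\sum_iF_i(1-F_i)$ is non-negative on $\Sigma$, and vanishes there only at the vertices $V_k$.

We call a smooth, compactly supported solution $\tilde Y=(\tilde\rho,\tilde F)$ of \eqref{eq:lin} a \emph{wave}. Testing with $t$ and $x_i^2$ shows that waves have mean zero. For a constant $Y=(\rho,F)\in\cU$, define
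\[
\Theta(Y)=\inf\big\{(g(F+\tilde F))_{Q_1}:\ \tilde Y\text{ is a wave supported in }Q_1,\ Y+\tilde Y\in\cU\text{ everywhere}\big\}.
\]
Then $0\le\Theta(Y)\le g(F)$. A wave admissible for $Y$ is also admissible for all nearby points, so $\Theta$ is upper semi-continuous.

\begin{Lem}\label{lem:waves}
Let $D\subset\R^{1+d}$ be bounded and open, and let $Y:D\to\cU$ be continuous. There are waves $\tilde Y^n$ supported in $D$ such that $Y+\tilde Y^n\in\cU$ on $D$, $\tilde Y^n\rightharpoonup0$ in $L^2(D)$, and $\iint_Dg(F+\tilde F^n)\to0$.
\end{Lem}
\begin{proof}
\textit{Step 1: Covering.}
We first prove the statement with its last conclusion replaced by
\begin{equation}\label{eq:relax}
\limsup_n\iint_Dg(F+\tilde F^n)\le\iint_D\Theta(Y).
\end{equation}
At each Lebesgue point $z$ of $\Theta(Y)$, choose a wave that is within $1/n$ of optimal for $Y(z)$, and rescale it parabolically to $Q_R(z)$. For all small $R$, adding it to $Y$ keeps the values in $\cU$. The resulting mean of $g$ on $Q_R(z)$ is at most $(\Theta(Y))_{Q_R(z)}+2/n$.

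By Vitali's theorem, finitely many disjoint such cylinders, of radius less than $1/n$, cover $D$ up to a set of measure $1/n$. Let $\tilde Y^n$ be the sum of the corresponding waves. It is uniformly bounded and has mean zero on each cylinder, so it tends weakly to zero. This proves \eqref{eq:relax}. It remains to show that $\Theta=0$.

\medskip\noindent\textit{Step 2: Convexity in coordinate planes.}
Let $[F^-,F^+]\subset U$ be a segment on which some coordinate $F_j$ is constant, and let $F=\tau F^++(1-\tau)F^-$ with $0<\tau<1$. We claim that
\begin{equation}\label{eq:convex}
\Theta(\rho,F)\le\tau\Theta(\rho,F^+)+(1-\tau)\Theta(\rho,F^-).
\end{equation}
Choose a smooth periodic $H:\R\to\R^3$ with $H_j=0$ such that $F+H''$ takes values in the segment. We can arrange that $F+H''$ equals $F^+$ and $F^-$ on fractions of the period arbitrarily close to $\tau$ and $1-\tau$. Choose $\chi\in C_c^\infty(Q_1;[0,1])$ equal to one outside a set of small measure. With $\Psi=n^{-2}\chi H(nx_j)$, set
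\[
\tilde F_i=\partial_j^2\Psi_i\quad(i\ne j),\qquad\tilde F_j=\sum_{i\ne j}(2\partial_t-\partial_i^2)\Psi_i,\qquad\tilde\rho=-2\tilde F_j.
\]
Both sides of the differential equation in \eqref{eq:lin} equal $2\sum_{i\ne j}\partial_t\partial_j^2\Psi_i$, so $\tilde Y$ is a wave. Also
\[
\tilde Y=\big(0,\chi H''(nx_j)\big)+O(1/n),
\]
so $\tilde Y$ is admissible for $Y=(\rho,F)$ when $n$ is large. Step 1, applied to $Y+\tilde Y$ on $Q_1$, gives $\Theta(Y)\le(\Theta(Y+\tilde Y))_{Q_1}$. Since $\Theta$ is bounded and upper semi-continuous, \eqref{eq:convex} follows.

\medskip\noindent\textit{Step 3: Vanishing of $\Theta$.}
Let $P$ lie in the open face $\{F_3=0,\ 0<F_2<F_1<1\}$ of $\Sigma$, and let $\delta>0$. Choose a compact triangle $\mathcal T$ in this face that contains $P$ in its relative interior. Take its vertices so close to $V_0,V_1,V_2$ that $g<\delta$ at each of them.

For small $s>0$, the triangle $\mathcal T+(0,0,s)$ lies in $U$. By \eqref{eq:convex} with $j=3$, we have $\Theta(\rho,\cdot)<\delta$ on it. Hence $\Theta(\rho,F)\to0$ as $F\in U$ tends to $P$. The same holds for $P$ in the open face $\{F_1=1,\ 0<F_3<F_2<1\}$, using the vertices $V_1,V_2,V_3$, the translation $(-s,0,0)$ and $j=1$.

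Now let $F\in U$. Keep $F_2$ and $\frac{1-F_1}{1-F_2}+\frac{F_3}{F_2}$ fixed. This defines an open segment in $U$ through $F$, with one endpoint in each of the two open faces. By \eqref{eq:convex} with $j=2$, the function $\Theta(\rho,\cdot)$ is convex on this segment. It tends to zero at both ends, so $\Theta(\rho,F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textit{Step 1: A solution of the relaxed problem.}
Choose a ball $B'$ whose closure lies in $\{u_0>0\}$, and put $D=(T/3,2T/3)\times B'$. Let $\zeta\ge0$ be smooth and positive exactly on $D$. For small $\eps>0$, put $y=\eps\zeta$ and
\[
\bar F=(2y+y^2,\ y+y^2,\ y^2),\qquad\bar u=u_0+\int_0^t\sum_i\partial_i^2\bar F_i\,ds,\qquad\bar\rho=\bar u-2\sum_i\bar F_i.
\]
Then $\bar Y=(\bar\rho,\bar F)$ solves \eqref{eq:lin}. On $D$ we have $0<\bar\rho<1$ and
\[
\frac{1-\bar F_1}{1-\bar F_2}+\frac{\bar F_3}{\bar F_2}=1-\frac y{1-y-y^2}+\frac y{1+y}<1,
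\]
so $\bar Y\in\cU$ there. Outside $D$ we have $\bar F=V_0$ and $0\le\bar\rho\le1$.

\medskip\noindent\textit{Step 2: Baire's theorem.}
Let $X_0$ be the set of pairs $\bar Y+\tilde Y$ with values in $\cU$ on $D$, where $\tilde Y$ is a wave supported in $D$. Let $X$ be its weak closure in $L^2(D)$, which is compact and metrizable. Each element of $X$, extended by $\bar Y$, solves \eqref{eq:lin} and takes values in $[0,1]\times\Sigma$.

The functional $I(Y)=\iint_Dg(F)$ is concave and strongly continuous, hence weakly upper semi-continuous. So the sets $\{I<1/n\}$ are open in $X$. They are dense by Lemma \ref{lem:waves}. Baire's theorem gives a $Y\in X$ with $I(Y)=0$.

The corresponding $u$ solves $\partial_tu=D^2:A(u)$ and satisfies $0\le u\le7$. It equals $u_0$ for $t<T/3$, and also for $x\notin B'$. For $t>2T/3$ it equals $\bar u$, so
\[
\int x_1^2\,u(t)\,dx=\int x_1^2\,u_0\,dx+2\iint\bar F_1.
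\]
The right side is strictly increasing in $\eps$. Different values of $\eps$ therefore give different solutions.
\end{proof}

If $\sqrt\beta$ is smooth, then $\sigma(r)=\sqrt{2A(r)/r}$ is smooth and bounded. When $\int u_0=1$, the superposition principle turns these solutions into uncountably many weak solutions of \eqref{eq:MV} with $b=0$. They have the same initial density and distinct laws.

\section{Appendix}
We prove the existence statement in Theorem \ref{thm:uniq}. Extend $A$ and $B$ as odd functions of $r$, and as constants in $t$ outside $[0,T]$. Mollify them in all variables, with a kernel that is even in $r$. The resulting coefficients $A^n,B^n$ vanish at $r=0$ and satisfy \eqref{eq:bounds} with $C\Lambda$ in place of $\Lambda$. Choose non-negative $\nu^n\in C_c^\infty(\R^d)$ converging narrowly to $\nu$.

The corresponding equation \eqref{eq:div} has a bounded classical solution $u^n$ with datum $\nu^n$ \cite[Chapter V, Theorem 8.1]{LSU}. Since $|c^n(\cdot,r)|\le C|r|$, we may regard it as a linear, uniformly parabolic equation in divergence form, with coefficients bounded independently of $n$. By the linear theory \cite{Ar}, the functions $u^n$ are non-negative, conserve mass, satisfy $u^n\le Ct^{-d/2}$, and are locally equicontinuous in $\cO$.

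A subsequence thus converges locally uniformly to some $u\in L^1(\cO)$. The coefficients are uniformly Lipschitz in $r$, and converge a.e. for each fixed $r$. Hence $A^n(\cdot,u^n)\to A(\cdot,u)$ and $B^n(\cdot,u^n)\to B(\cdot,u)$ in $L^1_{loc}(\cO)$. By conservation of mass, the time interval $(0,s)$ contributes $O(s)$ to \eqref{eq:weak}, uniformly in $n$. We may therefore pass to the limit in \eqref{eq:weak}. \qed

\begin{thebibliography}{99}\small
\bibitem{Ar} D. G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968).
\bibitem{BLR} V. Barbu, Y. Li and M. R\"ockner. Uniqueness for nonlinear Fokker--Planck equations with general diffusion terms and their associated nonlinear Markov processes. arXiv:2607.15903 (2026).
\bibitem{BR20} V. Barbu and M. R\"ockner. From nonlinear Fokker--Planck equations to solutions of distribution dependent SDE. \emph{Ann. Probab.} 48 (2020).
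\bibitem{BR23} V. Barbu and M. R\"ockner. Uniqueness for nonlinear Fokker--Planck equations and for McKean--Vlasov SDEs: the degenerate case. \emph{J. Funct. Anal.} 285 (2023).
\bibitem{BC} H. Brezis and M. G. Crandall. Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$. \emph{J. Math. Pures Appl.} 58 (1979).
\bibitem{CP} G.-Q. Chen and B. Perthame. Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003).
\bibitem{CET} P. Constantin, W. E and E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swiech. $L^p$-theory for fully nonlinear uniformly parabolic equations. \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig. Weak solutions of the porous medium equation. \emph{Trans. Amer. Math. Soc.} 336 (1993).
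\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009).
\bibitem{Es} L. Escauriaza. Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form. \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{FS} E. B. Fabes and D. W. Stroock. The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. \emph{Duke Math. J.} 51 (1984).
\bibitem{Fi} A. Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.} 254 (2008).
\bibitem{Ge} F. W. Gehring. The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. \emph{Acta Math.} 130 (1973).
\bibitem{GS} B. Gess and S. Smith. Stochastic continuity equations with conservative noise. arXiv preprint (2017).
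\bibitem{JM} B. Jourdain and S. M\'el\'eard. Propagation of chaos and fluctuations for a moderate model with smooth initial data. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998).
\bibitem{Ki} B. Kirchheim. \emph{Rigidity and geometry of microstructures}. Habilitation thesis, Leipzig, 2003.
\bibitem{Kr} N. V. Krylov. Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation. \emph{Siberian Math. J.} 17 (1976).
\bibitem{KS} N. V. Krylov and M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR Izv.} 16 (1981).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and quasilinear equations of parabolic type}. Amer. Math. Soc., 1968.
\bibitem{Lu} H. L\"u. Non-uniqueness for nonlinear Fokker--Planck equations and their associated distribution-dependent SDEs. arXiv:2606.31500 (2026).
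\bibitem{Mo} J. Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964).
\bibitem{Na} N. Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa} 24 (1997).
\bibitem{Pi} M. Pierre. Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure. \emph{Nonlinear Anal.} 6 (1982).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional diffusion processes}. Springer, 1979.
\end{thebibliography}

\end{document}
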